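\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\ang}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{document}

\title{Weak $n$-categories: the classical theory in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
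\maketitle

\begin{abstract}
We prove that for every $n$ there is a definition of fully weak globular $n$-category by finitely many operations and finitely many axioms, with a coherence theorem extending Mac Lane's. Every sufficient finite choice of operations can be completed to such a definition. For a standard choice, all formal equations follow from those whose arity is a tree with at most $n+2$ edges. At that size, one axiom is necessary and sufficient for each planar tree of height at most $n$. There are $C_{n+2}-2n-2$ such trees, where $C_m$ is the Catalan number.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The purpose of this paper is to show that weak $n$-categories have a definition of the classical kind for every $n$, and to find the shapes of its axioms. By this we mean a finite list of operations on a globular set and a finite list of equations between $n$-cells, with no equations in lower dimensions. There should also be a coherence theorem: the listed equations should imply that any two parallel $n$-cells formally composing the same pasting diagram are equal.

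Such definitions are known for $n=2$ \cite{ben,mac} and $n=3$ \cite{gps,gur}, and Trimble has written down a list of axioms for $n=4$ \cite{tri}. The general definitions of weak $n$-category were designed to avoid continuing this sequence. In \cite{che1} Cheng proves that a modified form of the opetopic definition of Baez and Dolan \cite{bd} agrees with the classical one for $n=2$. She discusses which choices of specified composites give a theory of bicategories, and ends by citing the rapid growth of the classical axioms as a reason for leaving them implicit. For general $n$ there has been no classical theory with which to compare.

The definitions closest to the classical ones are those of Batanin \cite{bat1} and Leinster \cite{lei}, and we work in their setting. They obtain coherence by taking \emph{every} formal equation as an axiom. Griffiths \cite{gri1,gri2} has developed presentations for globular operads and used them to describe a theory of fully weak $4$-categories. As far as we know, it has not been shown for general $n$ that finitely many operations or finitely many axioms suffice.

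The arity of an operation or equation is a pasting diagram, that is, a planar tree, and we call its number of edges the \emph{size}. A tree is \emph{$n$-critical} if it has $n+2$ edges and height at most $n$. We prove the following.

\begin{itemize}
\item Any finite list of operations which supplies all the required composites and constraints has a finite complete list of axioms (Theorem~\ref{main}).
\item Such lists of operations exist for all $n$. For a standard one, fewer than $4^{n+2}$ axioms suffice: one for each $n$-critical tree, and others of size at most $n+1$ (Theorem~\ref{standard}).
\item Whatever operations are chosen, no $n$-critical tree can be dispensed with (Theorem~\ref{sharp}).
\end{itemize}
The numbers of $n$-critical trees are $1,8,34,122,417,\ldots$ for $n=1,2,3,4,5,\ldots$.

In Section~\ref{defs} we give the definitions, and in Section~\ref{prelim} we look at the cases $n\leq 2$. Section~\ref{weak} contains the main argument, which is an induction on $n$. It has two obstacles.

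\begin{enumerate}
\item[1)] Some axioms in dimension $n+1$ come from relations between the axioms in dimension $n$. So the induction must carry relations of all orders.
\item[2)] The new operations and axioms must be expressed by terms in the old operations, which satisfy no equations.
\end{enumerate}

For the first, we let the top-dimensional cells form spaces, and build the theory as a tower of homotopies. For the second, we interpret that tower in $\infty$-categories equipped with a set of objects on which the old operations act. Then
\begin{itemize}
\item each set of parallel top cells becomes a category
\item each operation becomes a functor
\item each axiom becomes a natural equivalence
\item each relation between axioms becomes an axiom, and so on.
\end{itemize}
This is the usual idea of categorification \cite{bd}. The work lies in showing that the outcome is again a tower, and in listing its steps. Section~\ref{sharpness} proves the lower bound by a homological argument. The longer verifications are in the Appendix.

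Several ingredients have precedents. For trees of height one our homotopies are Stasheff's \cite{sta}. Level trees index coherence cells in Batanin's work on topological $n$-operads and configuration spaces \cite{bat2}. That units need only a bounded amount of coherence data is an idea found in \cite{koc,kra}. Homological bounds on presentations go back to Squier \cite{squ}, and to Markl and Shnider \cite{ms} for coherence axioms.

\subsection*{Terminology}

We write $x^-$ and $x^+$ for the source and target of a cell of a globular set $X$, and $X_{\leq k}$, $X_{<k}$ for the truncations which discard higher cells. A \emph{$k$-frame} is a pair of parallel $(k-1)$-cells; any two $0$-cells are parallel, and there is one $0$-frame. We use $\infty$-categories as in \cite{lur}, and $\cS$ is the $\infty$-category of spaces. They occur only in the proofs: the three theorems concern sets with operations.

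\section{Definitions}\label{defs}

\subsection{Trees}

Trees are finite, planar and rooted, and $|\theta|$ is the number of edges of $\theta$. We identify a tree with its pasting diagram. If the root carries subtrees $\theta_1,\ldots,\theta_m$, this is the globular set with $0$-cells $0,\ldots,m$ and with $\theta_i$ as its hom from $i-1$ to $i$. The linear tree $D_k$ is the $k$-globe.

If $\tau$ has height at most $k$, its set $\tau_k$ of $k$-cells is its set of nodes of height $k$. We write $\tau[\theta_v]$ for the result of grafting a tree $\theta_v$ at each $v\in\tau_k$. For $m\in\mathbb{N}^{\tau_k}$ we write $\tau[m]$ for the result of adding $m_v$ edges at each $v$, and put $|m|=\sum m_v$. Every tree of height at most $k+1$ is uniquely of the form $\tau[m]$.

Let $TZ$ be the free strict $\omega$-category on a globular set $Z$. We use two standard facts \cite{bat1,ber2,lei}.
\begin{itemize}
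\item[(T1)] A $k$-cell of $TZ$ is a tree $\theta$ of height at most $k$ with a map $\theta\to Z$. The $k$-cell $(\theta,\mathrm{id})$ of $T\theta$ is called \emph{total}.
\item[(T2)] If $\tau$ has height at most $k$, the hom of $T(\tau[\theta_v])$ at any $k$-frame is either empty or a product of some of the $T\theta_v$. In particular, parallel $k$-cells of $T\tau$ are equal.
\end{itemize}

Joyal's category $\Theta$ has trees as objects and strict functors $T\theta\to T\psi$ as morphisms. We say that $\theta$ \emph{retracts onto} $\sigma$ if there is a split epimorphism $\theta\to\sigma$ in $\Theta$. In that case $\theta=\sigma$ or $|\theta|>|\sigma|$.

\subsection{Signatures and laws}

A \emph{signature} $G$ is a sequence of sets $G_1,G_2,\ldots$ of generators, each with a profile. Profiles and algebras are defined together by induction. A $G_{\leq 0}$-algebra is a set. At each stage we write $PZ$ for the free algebra on $Z$, and $y_*:PZ\to X$ for the extension of a map $y:Z\to X$. Strict $\omega$-categories are algebras, so we have $\pi:PZ\to TZ$.

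\begin{definition}
A \emph{$k$-profile} $(\theta;s,t)$ consists of a tree $\theta$ of height at most $k$, its \emph{arity}, and a $k$-frame $(s,t)$ of $P\theta$ lying over the source and target of the total $k$-cell. Each $g\in G_k$ is assigned a $k$-profile.

A \emph{$G_{\leq k}$-algebra} is a $k$-globular set $X$ with a $G_{<k}$-algebra structure on $X_{<k}$ and, for each $g\in G_k$ of profile $(\theta;s,t)$ and each $y:\theta\to X$, a $k$-cell
\[g(y):y_*s\longrightarrow y_*t.\]
In a strict $\omega$-category, $g(y)$ is the composite of $y$.
\end{definition}

The $k$-cells of $PZ$ are the \emph{terms}. These are generated inductively from the $k$-cells of $Z$ by forming $g(y)$ for $y:\theta\to PZ$.

Define a globular set $K_kZ$ as follows. Below dimension $k$ it agrees with $PZ$. A cell of dimension at least $k$ is a triple $(a,b,x)$, where $(a,b)$ is a $k$-frame of $PZ$ and $x$ is a cell of $TZ$ with $(k-1)$-dimensional source $\pi a$ and target $\pi b$. The operations act componentwise, and there is a homomorphism $PZ\to K_kZ$. We truncate $K_kZ$ and $TZ$ without comment.

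\begin{definitions}\
\begin{itemize}
\item $G$ is \emph{full in dimension $k$} if $PZ\to K_kZ$ is surjective on $k$-cells for every $Z$.
\item An \emph{$n$-law} $(\theta;p,q)$ is an $(n+1)$-profile whose arity has height at most $n$. An algebra $X$ satisfies it if $y_*p=y_*q$ for all $y:\theta\to X$.
\item If $G$ is full in dimensions $\leq n$, a \emph{weak $n$-category} for $G$ is a $G_{\leq n}$-algebra satisfying every $n$-law.
\item A set of $n$-laws is a \emph{basis} if every $G_{\leq n}$-algebra satisfying them satisfies every $n$-law.
\end{itemize}
\end{definitions}

A signature presents a freely generated globular operad. Since $\pi$ is cartesian, fullness says that every profile is the boundary of a term, which is contractibility in Leinster's sense. Taking one generator for every profile gives Leinster's weak $n$-categories \cite{lei,che2}. A definition of the classical kind is a finite full signature with a finite basis.

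\subsection{Towers}

Fix $k\geq 0$ and $G_{<k}$. Let $\cF_k$ be the $\infty$-category whose objects $A$ consist of a $G_{<k}$-algebra $A_{<k}$ and a space over its set of $k$-frames, with fibres $A(a,b)$. Thus $\cF_0=\cS$. We call $A$ \emph{discrete} if these spaces are sets. For a $k$-globular set $Z$ the space of maps from $Z$ to $A$ is
\begin{equation}\label{labels}
A(Z)=\coprod_{y:Z_{<k}\to A_{<k}}\ \prod_{v\in Z_k}A(yv^-,yv^+).
\end{equation}

\begin{definitions}
Let $\cA$ be an $\infty$-category over $\cF_k$.
\begin{itemize}
\item A \emph{family} of arity $\theta$ over $\cA$ is a map of spaces $E(A)\to A(\theta)$, natural in $A\in\cA$. We write $\cA\ang{E}$ for the $\infty$-category of objects $A$ equipped with a section of this map. It is the pullback, along $\cA\to\mathrm{Fun}(\Delta^1,\cS)$, of the $\infty$-category of maps with a section.
\item A family has \emph{degree $0$} if it is the family with fibres $A(y_*s,y_*t)$ for some $k$-profile $(\theta;s,t)$. It has \emph{degree $j+1$} if it is the fibrewise space of paths between two natural sections of a family of degree $j$.
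\item If $E$ has arity $\theta$ and degree $j$, we call $\cA\ang{E}\to\cA$ a \emph{step of type $(\theta,j)$}.
\item A \emph{tower} is an $\infty$-category obtained from $\cF_k$ by a given well-ordered sequence of steps, taking limits at limit ordinals.
\end{itemize}
\end{definitions}

Steps of degree $0$ are pulled back from $\cF_k$, so we may always take them first. They form a set $H$ of generators extending $G_{<k}$, and we call the resulting terms \emph{$H$-terms}. We write $\cF_k\ang{H}$ for this stage of the tower.

\begin{lemma}\label{terms}
Let $\cA$ be a tower whose steps of degree $0$ are $H$.
\begin{enumerate}
\item The functor from $\cA$ to $k$-globular spaces has a left adjoint $F$. For a $k$-globular set $Z$ we have $(FZ)_{<k}=(PZ)_{<k}$, and each component of the space of $k$-cells of $FZ$ contains the value of an $H$-term.
\item Every natural section of a family of degree $0$ is equivalent to the section given by an $H$-term.
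\item Each step of type $(\theta,1)$ gives a $k$-law of arity $\theta$. The discrete objects of $\cA$ form the category of algebras satisfying these laws.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Presentable $\infty$-categories and accessible limit-preserving functors are closed under limits \cite[5.5.3.18]{lur}. The functors $A\mapsto A(\theta)$ and $A\mapsto E(A)$ are finite limits of such functors. So by induction every stage is presentable and $F$ exists.

Given a $G_{<k}$-algebra $U$, put a point over each frame. At this object every family of any degree has contractible fibres. It therefore lifts uniquely to $\cA$, and maps from $A$ to it are homomorphisms $A_{<k}\to U$. This identifies $(FZ)_{<k}$.

Let $A'\subseteq FZ$ consist of the components containing values of terms. It is closed under the operations $H$. Path spaces are unchanged by passing to a union of components, so a family of positive degree satisfies
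\[E(A')\simeq E(FZ)\times_{FZ(\theta)}A'(\theta).\]
Hence the inclusion lifts through every step to a morphism of $\cA$. By freeness it has a section, so $A'=FZ$.

(ii) By the Yoneda lemma, the natural sections for the profile $(\theta;s,t)$ form the space $(F\theta)(s,t)$. Now use (i).

(iii) Apply (ii) to the stage preceding the step. This gives parallel terms $p,q$, which lie over the total cell by (T2). At a discrete object the fibre of the family is a point if $y_*p=y_*q$ and is empty otherwise. Families of higher degree have contractible fibres there. So sections are unique when they exist, and all homomorphisms preserve them.
\end{proof}

\begin{definition}
A tower is \emph{exact} if, for every $k$-globular set $Z$, the object $FZ$ is discrete and is isomorphic to $K_kZ$ as an algebra under $Z$.
\end{definition}

\begin{lemma}\label{exact}
Let $\cA$ be an exact tower.
\begin{enumerate}
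\item The signature $(G_{<k},H)$ is full in dimension $k$, and the laws given by the steps of degree $1$ form a basis.
\item Every family of degree $0$ over $\cA$ has a contractible space of natural sections.
\end{enumerate}
\end{lemma}

\begin{proof}
Fullness is Lemma~\ref{terms}(i). The two sides of any law have the same value in $K_k\theta=F\theta$, hence in every discrete object. For (ii), $(F\theta)(s,t)$ is a point by (T2).
\end{proof}

\section{Preliminary examples}\label{prelim}

We now see how the critical trees appear in the familiar definitions. We write $(m_1,\ldots,m_r)$ for the tree with $r$ edges at the root and $m_i$ edges above the $i$th of them.

\subsection{Sets and categories}

For $k=0$ the empty tower $\cS$ is exact. This will start the induction.

For $n=1$ we may take identities and binary composition as generators. The only critical tree is $(0,0,0)$, which is the arity of the associative law. The unit laws have size $1$.

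\subsection{Bicategories}

Present bicategories using the two whiskerings in place of horizontal composition of $2$-cells. There are eight $2$-critical trees, and they are the arities of the following axioms.

\begin{center}
\begin{tabular}{ll}
$(3)$ & vertical composition is associative\\
$(2,0),\ (0,2)$ & whiskering preserves vertical composites\\
$(1,1)$ & the two whiskerings commute\\
$(1,0,0),\ (0,1,0),\ (0,0,1)$ & the associator is natural\\
$(0,0,0,0)$ & the pentagon
\end{tabular}
\end{center}
All the other axioms concern units or inverses, and have size at most $3$.

The first row makes each hom a category. The next two make the operation of arity $(0,0)$ a functor, and the fourth makes the law of arity $(0,0,0)$ natural. The pentagon comes from no operation or axiom of a category. When arrows form spaces, however, it is already present in dimension $1$ as a step of degree $2$. The general rule will be that a step of type $(\tau,j)$ produces steps of type $(\tau[m],|m|+j-1)$ one dimension up.

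\subsection{Counting critical trees}\label{count}

There are $C_{n+2}$ trees with $n+2$ edges, where $C_m=\frac{1}{m+1}\binom{2m}{m}$. One has height $n+2$. Those of height $n+1$ are obtained from $D_{n+1}$ by adding an edge on the left or right at a node of height $0,\ldots,n$, and the two choices at height $n$ agree. So there are $2n+1$ of these, and the number of $n$-critical trees is
\[C_{n+2}-2n-2.\]

\section{Weak $n$-categories}\label{weak}

\subsection{The main theorem: finitely many axioms suffice}

\begin{theorem}\label{main}
Let $n\geq 1$ and let $G$ be full in dimensions $\leq n$. Then the $n$-laws have a basis consisting of
\begin{enumerate}
\item one law of arity $\sigma$ for each $n$-critical tree $\sigma$;
\item finitely many laws of size at most $n+1$;
\item for each $g\in G_{\leq n}$, finitely many laws with the same arity as $g$.
\end{enumerate}
In particular, if $G_{\leq n}$ is finite there is a finite basis. If all its generators have size at most $n+2$, then the laws of size at most $n+2$ form a basis.
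\end{theorem}

\begin{theorem}\label{standard}
There is a signature $B$, full in all dimensions, such that each $B_k$ is finite and consists of generators of size at most $k+1$. For each $n\geq 1$ its $n$-laws have a basis of fewer than $4^{n+2}$ laws, made up as in (i) and (ii) of Theorem~\ref{main}.
\end{theorem}

Both follow by iterating the next result.

\begin{proposition}\label{step}
Let $\cA$ be an exact tower over $\cF_k$ whose steps of degree $0$ are $H$, and let $G_k$ be any set of generators making $G$ full in dimension $k$. Then there is an exact tower $\cA^+$ over $\cF_{k+1}$. If $G_k=H$, its steps have the following types.
\begin{itemize}
\item[(a)] $(D_k[m],m-2)$ for each $m\geq 2$.
\item[(b)] $(D_k,0)$, $(D_k,1)$, and two each of $(D_{k+1},1)$ and $(D_{k+1},2)$.
\item[(c)] $(\tau[m],|m|+j-1)$ for each step $(\tau,j)$ of $\cA$ and each $m\in\mathbb{N}^{\tau_k}$ with $|m|+j\geq 1$.
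\item[(d)] $(\tau,1)$ and $(\tau,2)$ for each step $(\tau,0)$ of $\cA$ and each $v\in\tau_k$.
\item[(e)] $(\tau,0)$, two of $(\tau,1)$, and $(\tau,2)$ for each step $(\tau,1)$ of $\cA$.
\end{itemize}
For general $G_k$ there are, in addition, the following.
\begin{itemize}
\item[(f)] Five steps with the arity of $g$, for each $g\in G_k$.
\item[(g)] $(\tau,1)$ for each step $(\tau,0)$ of $\cA$.
\end{itemize}
\end{proposition}

Here (a) and (b) give composition and identities, (c) gives functoriality and naturality, (d) says that functors preserve identities, and (e) makes constraints invertible.

\begin{proof}[Proof of Proposition~\ref{step}]\

\begin{itemize}\item We define $\cA^+$.\end{itemize}

For $\cB$ over $\cF_k$, let $\Cat(\cB)$ be the full subcategory of simplicial objects $C$ of $\cB$ which are constant below dimension $k$ and for which every $C(a,b)$ is a complete Segal space. We regard $C(a,b)$ as an $\infty$-category, whose space of objects is $C_0(a,b)$. The construction $\Cat$ preserves limits of $\infty$-categories over $\cF_k$.

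Lemma~\ref{exact}(ii) gives an essentially unique functor $\cA\to\cF_k\ang{G_k}$ over $\cF_k$. Let $\cA^+$ be the $\infty$-category of triples $(V,C,\iota)$ in which
\begin{enumerate}
\item $V$ is a $G_{\leq k}$-algebra, that is, a discrete object of $\cF_k\ang{G_k}$;
\item $C\in\Cat(\cA)$;
\item $\iota:V\to C_0$ is a morphism of $\cF_k\ang{G_k}$, invertible below dimension $k$, such that every $V(a,b)\to C(a,b)$ is essentially surjective.
\end{enumerate}
The underlying object $A\in\cF_{k+1}$ has $A_{\leq k}=V$, and $A(x,x')$ is the space of arrows $\iota x\to\iota x'$.

\begin{itemize}\item We show that $\cA^+$ is a tower when $G_k=H$.\end{itemize}

For a stage $\cA_\alpha$ of $\cA$, define $\cA_\alpha^+$ in the same way, but with $C\in\Cat(\cA_\alpha)$ and with $\iota$ compatible only with the operations already present in $\cA_\alpha$. This respects the limits at limit ordinals. The first stage $\cC=\cA_0^+$ consists of an algebra $V$, $\infty$-categories $C(a,b)$, and essentially surjective maps $V(a,b)\to C(a,b)$. By Lemma~\ref{cats} it is a tower with steps (a) and (b).

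Now let $\cA_{\alpha+1}=\cA_\alpha\ang{E}$ have type $(\tau,j)$. Applying $E$ in each simplicial degree gives a map
\[E(C)\longrightarrow C(\tau),\]
where $C(\tau)$ is given by formula (\ref{labels}). This is a functor of $\infty$-categories. Indeed, in degree $0$ it is, on each summand, the projection from the product with $C(y_*s,y_*t)$. In degree $j+1$ it is the pullback of two sections of such a functor of degree $j$. The latter description also shows that it is conservative in positive degree. To lift $C$ to $\Cat(\cA_{\alpha+1})$ is to give a section of this functor.

We first deal with the restriction $e:V(\tau)\to E(C)$ of such a section.

If $j=0$, the step is a generator $p\in H$. Compatibility with $\iota$ identifies $e$ with the lift given by the operation $p$ of $V$, so there is nothing to choose.

If $j\geq 1$, then $E$ is built from the family of paths between two sections in degree $0$. By Lemma~\ref{terms}(ii) these are terms $p$ and $q$, and $\iota$ commutes with terms. For $j=1$, a choice of $e$ is therefore an equivalence $y_*p\to y_*q$ in $C$ for each $y\in V(\tau)$. By Lemma~\ref{equiv} this takes five steps, namely (c) with $m=0$ and (e). For $j\geq 2$, it is a point of a $(j-1)$-fold iterated path space in the space of such equivalences. The equivalences form a union of components of $A(y_*p,y_*q)$, so this is one step of type $(\tau,j-1)$, namely (c) with $m=0$.

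We next extend $e$. Lemma~\ref{local} gives a factorisation
\[V(\tau)\longrightarrow\widetilde{C}(\tau)\longrightarrow C(\tau)\]
whose second map is the localisation at certain endomorphisms $u_{y,v}$, for $y\in V(\tau)$ and $v\in\tau_k$, and sends them to identities. By Lemma~\ref{extend}, extending $e$ to a lift $f:\widetilde{C}(\tau)\to E(C)$ takes exactly the steps (c) with $m\neq 0$. The sections we want are the lifts which invert the $u_{y,v}$. For $j\geq 1$ every lift does so, by conservativity.

For $j=0$ we may regard $f(u_{y,v})$ as a point of $A(y_*p,y_*p)$. For each $v$ add a path from it to the identity; this has type $(\tau,1)$. These steps land in the full subcategory where the $u_{y,v}$ are inverted. There $f$ factors through $C(\tau)$, so each of these families has a natural section. One step of type $(\tau,2)$ for each $v$ now cancels the extra paths, by the rules of Section~\ref{rules}. This gives (d).

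\begin{itemize}\item We treat general $G_k$.\end{itemize}

Both signatures are full in dimension $k$. So we may choose a $G$-term $w_h$ with the profile of each $h\in H$, and an $H$-term $w_g$ with the profile of each $g\in G_k$. The $w_h$ make every $G_{\leq k}$-algebra into an algebra for $H$. Pulling back the tower just constructed gives a tower $\cB$ for $G_{\leq k}$, with the same types of steps.

Let $\cD$ be the $\infty$-category of triples $(V,C,\iota)$ as in $\cA^+$, but with $\iota$ only a morphism of $\cF_k$. For $f$ in $G_k$ or $H$, let $Q_f$ be the family over $\cD$ of paths from $\iota f(y)$ to $f(\iota y)$. Then
\[\cB=\cD\ang{Q_h:h\in H},\qquad \cA^+=\cD\ang{Q_g:g\in G_k}.\]
By Lemma~\ref{exact}(ii) we have $g\simeq w_g$ and $h\simeq w_h$ as operations on $\cA$.

It follows that over $\cB$ the family $Q_g$ is that of equivalences in $C$ between the values in $V$ of the terms $g$ and $w_g$. Adding its section takes the five steps (f), by Lemma~\ref{equiv}. After doing this for all $g$ we have $\cA^+\ang{Q_h:h\in H}$.

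It also follows that over $\cA^+$ the family $Q_h$ is that of automorphisms of $y_*w_h$. It has a natural section, and is a union of components of a family of degree $0$. So it is cancelled by one step of degree $1$, which is (g).

\begin{itemize}\item We show that $\cA^+$ is exact.\end{itemize}

Let $Z$ be a $(k+1)$-globular set. Let $Z^r$ agree with $Z$ below dimension $k$, and have as $k$-cells the $r$-simplices of the nerve of the free category on $Z_{k+1}\rightrightarrows Z_k$. Put
\[V=PZ^0,\qquad C_r=FZ^r=K_kZ^r,\]
with the canonical map $\iota$, which is surjective by fullness. By (T1), a $k$-cell of $TZ^r$ is a string of $r$ composable $(k+1)$-cells of $TZ$. So $C(a,b)$ is the nerve of the category of $k$-cells and $(k+1)$-cells of $TZ$ in the frame $(\pi a,\pi b)$. This category has no non-identity isomorphisms, so its nerve is complete. Thus $(V,C,\iota)$ is an object of $\cA^+$, with underlying globular set $K_{k+1}Z$.

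The algebra $V$ is free on $Z^0$ in $\cF_k\ang{G_k}$, since the construction of terms uses only coproducts, finite products and a sequential colimit, all of which are the same in spaces as in sets. Also $C$ is free on $Z^\bullet$. So the space of maps to $(V',C',\iota')$ is
\[V'(Z^0)\times_{C'_0(Z^0)}\Map(Z^\bullet,C').\]
The free category on a graph is also the free $\infty$-category on it. A point of this space is therefore a map $Z_{\leq k}\to V'$ together with an arrow of $C'$ for each $(k+1)$-cell of $Z$, with the prescribed ends. This is formula (\ref{labels}) in dimension $k+1$, so $(V,C,\iota)$ is free on $Z$.

It remains to identify the new operations on it. Let $Y$ be a strict $(k+1)$-category whose invertible $(k+1)$-cells are identities. Its strings of $r$ composable $(k+1)$-cells are the top cells of a strict $k$-category, which is a discrete object of $\cA$ by Lemma~\ref{terms}(iii). This makes $Y$ an object of $\cA^+$, functorially. Each new operation acts on $Y$ as the strict composite: this holds for the generic labelling of $T\theta$ by (T2), and hence in general by naturality. The projections $V\to TZ^0$ and $C_r\to TZ^r$ form a morphism $(V,C,\iota)\to TZ$ of $\cA^+$, which therefore preserves these operations. A cell of $K_{k+1}Z$ is determined by its boundary and its image in $TZ$, so the operations are the standard ones.
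\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with the empty tower over $\cF_0$ and apply Proposition~\ref{step} for $k=0,\ldots,n-1$, taking $G_0=\emptyset$. We sort the steps in dimension $k$ into three classes.

The first class consists of the steps (f) and all their descendants. A step (f) has an arity with no nodes at the top height. So it has finitely many descendants in each dimension, all of that arity.

The \emph{principal} steps are the steps (a) and those obtained from them using only (c). We claim that in dimension $k$ there is exactly one for each tree $\sigma$ of height at most $k$ with $|\sigma|\geq k+1$, and that its degree is $|\sigma|-k-1$. For $k=0$ there are no such trees. Let $\sigma=\tau[m]$ have height at most $k+1$ and at least $k+2$ edges. If $|\tau|\leq k$ then $m\neq 0$, so $\tau=D_k$ and $m\geq 2$; these are the trees in (a). Otherwise $\tau$ carries a principal step of degree $j=|\tau|-k-1$, and the condition $|m|+j\geq 1$ in (c) says exactly that $|\sigma|\geq k+2$. In both cases the degree is $|\sigma|-k-2$, which proves the claim.

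The remaining steps are finite in number in each degree. Inspection of the list shows by induction that each such step $(\theta,j)$ in dimension $k$ satisfies one of the conditions
\[|\theta|\leq k+j,\qquad\text{or}\qquad j=0,\ \ |\theta|=k+1,\ \ \theta_k=\emptyset.\]
The second case arises only from the first item of (e), and such steps produce nothing under (c) or (d).

Let $H$ be the set of steps of degree $0$ in dimension $n$. By Lemma~\ref{exact}, the signature $(G_{<n},H)$ has a basis of the required form: the principal steps give (i), the remaining steps (ii), and the first class (iii).

Finally choose terms $w_h$ and $w_g$ in dimension $n$ as before. Translate the basis by replacing each $h$ by $w_h$. For each $g\in G_n$, add the law equating $g$ with the translation of $w_g$. An algebra satisfying these laws satisfies all laws between $H$-terms, and on it every $G$-term agrees with an $H$-term of the same profile. So it satisfies every $n$-law.
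\end{proof}

\begin{proof}[Proof of Theorem~\ref{standard}]
Iterate Proposition~\ref{step}, always taking $B_k=H$. Then (f) and (g) do not occur, and the preceding proof gives everything but the numerical bound.

For a step $(\theta,j)$ in dimension $k$, let $r$ be the number of elements of $\theta_k$ and put $x=4^{-k-j}$. Give the step mass $2^rx$, unless $j=r=0$, when we give it mass $0$. Steps of mass $0$ have no descendants. For any other step, the descendant (c) indexed by $m$ has mass at most $2^{-|m|}x$, and these numbers sum to $2^rx$ over all $m\in\mathbb{N}^r$.

If $j=0$, the term $m=0$ is absent, which saves $x$. The list shows that $r\leq 2$, so (d) adds at most $2(x/16+x/64)<x$. If $j=1$, the term $m=0$ has mass $0$, again saving $x$, and (e) adds $9x/16$. So passing to descendants never increases mass.

The steps (a) and (b) have total masses $2\cdot 4^{-k}$ and $\frac38\cdot 4^{-k}$. Hence the total mass in any dimension is at most $\frac{19}{8}\cdot\frac43<4$. A step of degree $1$ in dimension $n$ has mass at least $4^{-n-1}$, and the bound follows.
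\end{proof}

\begin{remarks}\
\begin{enumerate}
\item[1)] The steps of degree $0$ in Proposition~\ref{step} show that $B$ is built by the traditional procedure. The set $B_{k+1}$ contains a binary composition, an identity, an action of each generator of $B_k$ on each of its $k$-dimensional variables, and a pair of opposite constraint cells for each axiom in dimension $k$.
\item[2)] Taking all dimensions together, $B$ presents a freely generated contractible globular operad with finitely many generators in each dimension.
\item[3)] Laws have pasting diagrams as arities. So the theorem does not force two constraint cells to agree when they are parallel only because some variables coincide. This is what leaves room for braidings.
\end{enumerate}
\end{remarks}

\subsection{Sharpness}\label{sharpness}

We now show that the critical trees are needed, however the operations are chosen.

\begin{theorem}\label{sharp}
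Let $G$ be full in dimensions $\leq n$ and let $\sigma$ be $n$-critical. There is a $G_{\leq n}$-algebra which satisfies every $n$-law whose arity does not retract onto $\sigma$, but which is not a weak $n$-category.
\end{theorem}

By Proposition~\ref{step} and Lemma~\ref{exact} we may extend $G_{\leq n}$ to a signature $G$ which is full in all dimensions. For a $G$-algebra $X$, let $N(X)$ be the free graded abelian group on the symbols
\begin{itemize}
\item $[x]$ in degree $k$, for each $k$-cell $x$;
\item $[g,y]$ in degree $k+1$, for each $g\in G_k$ of profile $(\theta;s,t)$ and each $y:\theta\to X$.
\end{itemize}
For a $k$-dimensional term $p$ of $PZ$, define $\ang{p}\in N_{k+1}(PZ)$ by
\[\ang{z}=0\quad(z\in Z),\qquad \ang{g(r)}=[g,r]+\sum_{v\in\theta_k}\ang{r(v)}.\]
Put $d[x]=[x^+]-[x^-]$ and
\[d[g,y]=[g(y)]-\sum_{v\in\theta_k}[y(v)]-y_*\ang{t}+y_*\ang{s}.\]
This is a chain complex, by Lemma~\ref{complex}.

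Each $N_i$ is a sum of functors $\ZZ\,\mathrm{Hom}(P\theta,-)$. By the Yoneda lemma, $d$ is given by integer combinations of homomorphisms between the algebras $P\theta$. These induce morphisms of $\Theta$. So the same formulae define $N(W)$ for any presheaf $W$ on $\Theta$, with $N(\Theta(-,\psi))=N(T\psi)$. Lemma~\ref{homology} shows that $N(W)$ computes the homology of $W$. In particular $N(T\psi)$ has the homology of a point.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $\partial\sigma\subset\Theta(-,\sigma)$ consist of the maps which are not split epimorphisms. The only non-degenerate element outside it is the identity. So by (R4) of Section~\ref{rules}, attaching one $(n+2)$-cell makes $\partial\sigma$ contractible, and $H_{n+1}(\partial\sigma)=\ZZ$. Choose an integral $(n+1)$-cocycle on $N(\partial\sigma)$ which is not a coboundary, and extend it by zero to a cochain $c$ on $N(T\sigma)$. Then $c$ is not a cocycle, since on $N(T\sigma)$ every cocycle of this degree is a coboundary. We also have:
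\begin{itemize}
\item[($*$)] If $\theta$ does not retract onto $\sigma$, then $c$ vanishes on the image of any $(n+1)$-cycle of $N(T\theta)$ under any map $\theta\to\sigma$.
\end{itemize}
Indeed, such a cycle is a boundary, and $N(T\theta)$ maps into $N(\partial\sigma)$.

Let $X$ agree with $T\sigma$ below dimension $n$. Its $n$-cells are the pairs $(x,a)$, where $x$ is an $n$-cell of $T\sigma$ and $a\in\ZZ$. A map $y:\theta\to X$ is a map $\bar y:\theta\to T\sigma$ with integers $a_v$ for $v\in\theta_n$. For $g\in G_n$ put
\[g(y)=\Bigl(g(\bar y),\ \sum_v a_v+c[g,\bar y]\Bigr).\]
By induction on $p$, the second coordinate of $y_*p$ is $c(\bar y_*\ang{p})$ plus the sum of the $a_v$ over the variables of $p$. If $p$ lies over the total cell, each $v$ occurs once. So a law $(\theta;p,q)$ holds at $y$ precisely when
\begin{equation}\label{defect}
c\bigl(\bar y_*\ang{q}-\bar y_*\ang{p}\bigr)=0.
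\end{equation}
By formula (\ref{dterm}) of the Appendix, $\ang{q}-\ang{p}$ becomes a cycle in $N(T\theta)$. So ($*$) shows that $X$ satisfies the laws in the statement.

Suppose that $X$ satisfied every law. We show that $c$ would be a cocycle. Every cell of $T\sigma$ above dimension $n$ is an identity. Hence $d[x]=0$ for its $(n+2)$-cells, and $c[x]=0$ for its $(n+1)$-cells by ($*$) with $\theta=D_n$. For $g\in G_{n+1}$ of profile $(\theta;p,q)$ and $y:\theta\to T\sigma$ we therefore have
\[c(d[g,y])=-c\bigl(y_*\ang{q}-y_*\ang{p}\bigr).\]
Write $\theta=\tau[m]$ with $\tau$ of height at most $n$. Since $y$ sends $(n+1)$-cells to identities, its restriction to $\theta_{\leq n}$ factors through the quotient map $\theta_{\leq n}\to\tau$. The images of $p$ and $q$ form a law of arity $\tau$, so the right-hand side vanishes by (\ref{defect}). This is the required contradiction.
\end{proof}

\begin{corollary}
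For no full signature do the $n$-laws of size at most $n+1$ form a basis. Any basis of laws of size at most $n+2$ contains a law of each $n$-critical arity. For the signature $B$, the least number $a_n$ of laws in such a basis satisfies
\[C_{n+2}-2n-2\leq a_n<4^{n+2},\]
so $a_n^{1/n}\to 4$.
\end{corollary}

\begin{proof}
A tree with at most $n+2$ edges retracts onto a critical tree $\sigma$ only if it equals $\sigma$. Apply Theorems~\ref{sharp} and~\ref{standard} and Section~\ref{count}.
\end{proof}

The restriction on size matters for the count, since one large law can contain several critical ones. Naturality of the associator in all three variables at once is an example.

\subsection{Conclusions}

The sequence of categories, bicategories and tricategories continues through all dimensions, and no choice of finitely many sufficient operations obstructs it. The essential axioms are indexed by planar trees, and their number grows exponentially.

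There are limits to what we have shown. The basis of all laws of size at most $n+2$ involves no choices once the signature is given. For the finite basis we determine the arity and origin of every axiom, but its two sides are chosen by Lemma~\ref{terms}, and we give no closed formula for them. In particular we have not checked that Trimble's list is a basis. Nor have we treated weak functors, or the comparison with opetopic $n$-categories.

\appendix

\section{Calculations for Section~\ref{weak}}

\subsection{Conventions and quoted results}\label{rules}

A functor $I\to\cA\ang{E}$ is a functor $I\to\cA$ with a section of $E$ natural over $I$. All our constructions are natural, and our identifications of spaces of lifts hold equally for $I$-shaped diagrams. They therefore identify the $\infty$-categories concerned, and we suppress $I$. We use three rules.

\begin{enumerate}
\item Families defined over the same base may be added in either order.
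\item If a sequence of steps over $\cA$ lands in a subcategory $\cA'$, it may be read as the same sequence over $\cA'$. This is because $\cA'\to\cA$ is a monomorphism.
\item If $E$ has a natural section, then adding a section of $E$ and then a path to the natural one does not change $\cA$. We say that the second step \emph{cancels} the first.
\end{enumerate}

We also use the following results. The homotopy type of a presheaf means that of its category of elements, which is its homotopy colimit.

\begin{itemize}
\item[(R1)] Segal spaces $X$ are equivalent to essentially surjective functors $X_0\to C$ from a space to an $\infty$-category, $C$ being the completion of $X$ (the main theorem of \cite{af}, for $n=1$).
\item[(R2)] A \emph{quasi-unit} in a semi-simplicial Segal space is a family of endomorphisms, one for each object, composition with which on either side is homotopic to the identity. Forgetting degeneracies identifies Segal spaces with the subcategory of semi-simplicial Segal spaces admitting quasi-units, and maps preserving them up to homotopy \cite[Theorem 1.1]{hau}.
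\item[(R3)] $\Theta$ is a strict test category, so taking homotopy types of presheaves on $\Theta$ preserves finite products \cite{cm}.
\item[(R4)] A presheaf on $\Theta$ has the homotopy type of a CW complex with one cell of dimension $|\theta|$ for each non-degenerate element of shape $\theta$. Subpresheaves give subcomplexes \cite{ber1,ber2,cm}.
\end{itemize}

\subsection{Calculations for the main theorem}

The notation is that of the proof of Proposition~\ref{step}.

\begin{lemma}\label{cats}
$\cC$ is a tower over $\cF_{k+1}$ with steps (a) and (b).
\end{lemma}

\begin{proof}
By (R1), to lift $A\in\cF_{k+1}$ to $\cC$ is to extend its graph of $k$-cells and $(k+1)$-cells to a Segal space $X$. We first build $X$ without degeneracies.

Suppose $X$ is given in simplicial degrees less than $m$, where $m\geq 2$. Put
\[E_m=\Map(\partial\Delta^m,X),\qquad S_m=A(D_k[m]),\]
so that $S_m$ is the space of maps from the spine. An extension to degree $m$ is a space $X_m$ over $E_m$, and the Segal condition says that $X_m\to S_m$ is an equivalence. So a Segal extension is a section of $E_m\to S_m$. We claim that this family has degree $m-2$. This is clear for $m=2$.

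For a non-empty set $J$ of inner indices, let $\Lambda^J$ be the union of the faces $d_i\Delta^m$ with $i\notin J$. Then $\Map(\Lambda^J,X)\simeq S_m$. If $J$ contains all inner indices, this follows from the Segal conditions on the two outer faces and their intersection. Removing an index from $J$ attaches $\Delta^{m-1}$ along a subcomplex of the same kind, so the general case follows by induction.

Take $m>2$ and $J=\{1\}$. The boundary of the missing face gives $\phi:S_m\to E_{m-1}$, lying over a map $\bar\phi:S_m\to S_{m-1}$ which preserves the end vertices. We have
\[E_m\simeq S_m\times_{E_{m-1}}X_{m-1}.\]
This is the family of paths in $\bar\phi^*E_{m-1}$ between $\phi$ and the section already chosen. The claim follows, and we have the steps (a).

Next add an endomorphism $e$ of each $k$-cell, and paths $e\circ f\simeq f$ and $f\circ e\simeq f$. These have types $(D_k,0)$ and, twice, $(D_{k+1},1)$. By (R2) they land in the subcategory $\cC$, so we may read them over $\cC$. There a path from $e$ to the identity, of type $(D_k,1)$, cancels $e$. The two families of paths then have natural sections, and are cancelled by two steps of type $(D_{k+1},2)$.
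\end{proof}

\begin{lemma}\label{equiv}
Let $\cB$ lie over $\cC$ and let $(\tau;p,q)$ be a $k$-law. Equipping the objects of $\cB$ with an equivalence $y_*p\to y_*q$ for each $y\in V(\tau)$ takes five steps of arity $\tau$, with degrees $0,0,1,1,2$.
\end{lemma}

\begin{proof}
Add arrows $\alpha:y_*p\to y_*q$ and $\beta:y_*q\to y_*p$, and paths $\eta:\beta\alpha\simeq 1$ and $\epsilon:\alpha\beta\simeq 1$. The last three steps land in the full subcategory where $\alpha$ is invertible. There the space of pairs $(\beta,\eta)$ is contractible. A left inverse of an equivalence is canonically a right inverse, so the family of $\epsilon$ has a natural section. One step of degree $2$ cancels it.
\end{proof}

For $m\in\mathbb{N}^{\tau_k}$ put $\Delta^m=\prod_v\Delta^{m_v}$. Let $\partial\Delta^m$ be the union of the subcomplexes obtained by replacing one factor by its boundary.

Given an object of $\cC$, let $X(a,b)$ be its Segal space in the frame $(a,b)$. Define an $\infty$-category by the coend over the \emph{injective} simplicial operators
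\[\widetilde{C}(a,b)=\int^{[i]\in\Delta_{\mathrm{inj}}}X(a,b)_i\times\Delta^i,\]
and define $\widetilde{C}(\tau)$ from these by formula (\ref{labels}). The degenerate edge at $x$ gives an endomorphism $u_x$ in $\widetilde{C}(a,b)$. Let $u_{y,v}$ be $u_{y(v)}$ in the factor $v$ and the identity in the other factors.

\begin{lemma}\label{local}\
\begin{enumerate}
\item $\widetilde{C}(\tau)$ is obtained from the set $V(\tau)$ by attaching $A(\tau[m])\times\Delta^m$ along $A(\tau[m])\times\partial\Delta^m$, for all $m\neq 0$ in order of increasing $|m|$.
\item $\widetilde{C}(\tau)\to C(\tau)$ is the localisation at the $u_{y,v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Products of $\infty$-categories preserve colimits in each variable. So $\widetilde{C}(\tau)$ is the coend of $A(\tau[m])\times\Delta^m$ over a power of $\Delta_{\mathrm{inj}}$, and this is its skeletal filtration.

(ii) A functor $\widetilde{C}(a,b)\to D$ is a semi-simplicial map from $X(a,b)$ to the complete Segal space of $D$. A functor $C(a,b)\to D$ is a simplicial map. By (R2), and since $X(a,b)_0$ is a set, the latter form the components on which each $u_x$ is sent to an arrow homotopic to an identity. As $u_x$ is idempotent, this just says that it is inverted. Localisations are preserved by coproducts and, by cartesian closedness, by finite products.
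\end{proof}

For a space $L$, let $\Sigma L$ be the $\infty$-category with two objects and $L$ as the space of arrows from the first to the second.

\begin{lemma}\label{sphere}
For $m\neq 0$, the functor of $\infty$-categories presented by $\partial\Delta^m\to\Delta^m$ is a pushout of $\Sigma S^{|m|-2}\to\Sigma(\ast)$, attached at the first and last vertices. Here $S^{-1}=\emptyset$.
\end{lemma}

\begin{proof}
Apply the rigidification functor $\mathfrak{C}$ to simplicial categories. Every interval of the poset $\prod_v[m_v]$ other than the whole poset lies in $\partial\Delta^m$. So the two simplicial categories differ only in the hom from the first vertex $0$ to the last vertex $m$, where we have an inclusion $L\subset L'$ with $L'$ contractible. No non-identity arrow enters $0$ or leaves $m$. Hence the inclusion is a pushout of the cofibration $\Sigma L\to\Sigma L'$, and a homotopy pushout by left properness. It remains to show that $L\simeq S^{|m|-2}$.

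A simplex of $L'$ is a flag $S_0\subseteq\cdots\subseteq S_r$ of chains from $0$ to $m$. It lies in $L$ when every segment of $S_r$ between consecutive points of $S_0$ is a simplex of $\partial\Delta^m$ \cite{ds}. This is automatic unless $S_0=\{0,m\}$, in which case it says that $S_r$ lies in $\partial\Delta^m$.

Now $\Delta^m$ triangulates a convex polytope of dimension $|m|$, with boundary $\partial\Delta^m$. If the edge $\{0,m\}$ is interior, $L$ is the subdivision of its link, which is a sphere of dimension $|m|-2$. Otherwise the link is a ball of that dimension, bounded by the link in $\partial\Delta^m$. Then $L$ is this ball with a cone on its boundary, which is again a sphere.
\end{proof}

\begin{lemma}\label{extend}
With $E$, $e$ and $p$ as in the proof of Proposition~\ref{step}, extending $e$ to a lift $\widetilde{C}(\tau)\to E(C)$ takes one step of type $(\tau[m],|m|+j-1)$ for each $m\neq 0$.
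\end{lemma}

\begin{proof}
Use Lemma~\ref{local}(i). At stage $m$ we must choose, for each $y\in A(\tau[m])$, a lift of $\Delta^m\to C(\tau)$ extending a given lift on $\partial\Delta^m$. Let $y^-,y^+\in V(\tau)$ be the first and last vertices and let $\beta$ be the edge joining them. Let $\Phi(y)$ be the space of arrows $e(y^-)\to e(y^+)$ over $\beta$.

By Lemma~\ref{sphere}, the choices are the extensions to a disc of a natural map $S^{|m|-2}\to\Phi(y)$. A sphere consists of two discs with a common boundary, and its extensions are the paths between those discs relative to the boundary. So the choices form an $(|m|-1)$-fold iterated path space in $\Phi(y)$. It suffices to show that $\Phi$ has degree $j$.

For $j=0$ we have $\Phi(y)=A(y^-_*p,\,y^+_*p)$. This is the family of the $(k+1)$-profile obtained by applying $p$ to the source and target copies of $\tau$ in $\tau[m]$.

For $j\geq 1$, let $E$ be the family of paths between sections $\rho,\rho'$ of $E'$. Then $e(y^\pm)$ are equivalences $\rho(y^\pm)\to\rho'(y^\pm)$ in the fibres of $E'(C)$. Let $\Phi'(y)$ be the space of arrows $\rho(y^-)\to\rho(y^+)$ over $\beta$. Then $\Phi(y)$ is the space of paths in $\Phi'(y)$ from
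\[\rho(\beta)\qquad\text{to}\qquad e(y^+)^{-1}\circ\rho'(\beta)\circ e(y^-).\]
Now repeat with $(E',\rho)$ in place of $(E,e)$. After $j$ repetitions we reach the family of degree $0$ with its section $p$, which is the case already treated.
\end{proof}

\subsection{Calculations for sharpness}

Here $G$ is full in all dimensions. For a $k$-dimensional term $p$ of $PZ$ with $\pi p=(\theta,y)$, put $\lambda(p)=\sum_{v\in\theta_k}[y(v)]$. This is the sum of the $k$-dimensional variables of $p$. Telescoping gives $d\lambda(p)=\lambda(p^+)-\lambda(p^-)$.

\begin{lemma}\label{complex}
For every term $p$ of positive dimension,
\begin{equation}\label{dterm}
d\ang{p}=[p]-\lambda(p)-\ang{p^+}+\ang{p^-}.
\end{equation}
Moreover $d^2=0$, and $N(P\theta)$ has the homology of a point.
\end{lemma}

\begin{proof}
Induction on a term $q$ gives the substitution rule
\[\ang{r_*q}=r_*\ang{q}+\sum_u\ang{r(u)},\]
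where $u$ runs over the summands of $\lambda(q)$. Let $p=g(r)$, where $g$ has profile $(\theta;s,t)$. Since $\lambda(t)-\lambda(s)=\sum_v([v^+]-[v^-])$, the rule gives
\[\ang{p^+}-\ang{p^-}=r_*\ang{t}-r_*\ang{s}+\sum_v\bigl(\ang{r(v)^+}-\ang{r(v)^-}\bigr).\]
Formula (\ref{dterm}) follows by induction on $p$; for a variable both sides vanish.

By naturality it suffices to check $d^2=0$ on $[g,\mathrm{id}]\in N(P\theta)$. There
\[d^2[g,\mathrm{id}]=[t]-[s]-\lambda(t)+\lambda(s)-d\ang{t}+d\ang{s}.\]
This vanishes by (\ref{dterm}), as $s$ and $t$ are parallel, and trivially if they are $0$-cells.

The cells of $\theta$ span a subcomplex of $N(P\theta)$. It is the cellular complex of a pasting diagram, so has the homology of a point. The symbols $[g,r]$ correspond to the terms which are not variables, and the change from $[g,r]$ to $\ang{g(r)}$ is unitriangular. So the quotient has the basis $[p],\ang{p}$, with $p$ running over these terms. By (\ref{dterm}), the map $[p]\mapsto\ang{p}$, $\ang{p}\mapsto 0$ contracts it.
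\end{proof}

For $k\geq 1$, let $\KK_k$ be the category of trees in which a morphism $\theta\to\psi$ is a strict functor $T\theta\to T\psi$ together with a homomorphism $(P\theta)_{<k}\to(P\psi)_{<k}$ lying over it. Equivalently, it is a map of globular sets $\theta\to K_k\psi$. We have functors $\KK_{k+1}\to\KK_k$, and $\KK_1=\Theta$. As before, $N(W)$ is defined for presheaves $W$ on $\KK_k$. It is unchanged when $W$ is pulled back to $\KK_{k+1}$.

\begin{lemma}\label{aspherical}
Pulling back from $\KK_k$ to $\KK_{k+1}$ does not change the homotopy type of a presheaf $W$.
\end{lemma}

\begin{proof}
Let $\mathbb{J}\subset\KK_k$ be the full subcategory of trees of height at most $k$. Let $b\theta$ be the part of $\theta$ of height at most $k$. Then $T(b\theta)$ is the reflection of $T\theta$ into strict $k$-categories, and nothing changes below dimension $k$. So we have a functor $b:\KK\to\mathbb{J}$, where $\KK$ is either $\KK_k$ or $\KK_{k+1}$. It suffices to show that the two homotopy left Kan extensions of $W$ along $b$ agree.

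The value at $\tau$ is the homotopy colimit of $W$ over $(\tau\downarrow b)^{\mathrm{op}}$. Grafting defines a functor
\[i:\Theta^{\tau_k}\longrightarrow(\tau\downarrow b),\qquad(\theta_v)\longmapsto(\tau[\theta_v],\mathrm{id}),\]
compatibly for the two choices of $\KK$; the morphisms in its image send $k$-dimensional variables to variables. We show that every $i\downarrow(\theta,u)$ is contractible. Both values are then the homotopy colimit of the sets $W(\tau[\theta_v])$, by cofinality.

Write $K$ for $K_k$ or $K_{k+1}$ as appropriate. A map $\tau[\theta_v]\to K\theta$ over $u$ is prescribed below dimension $k$, and by (T2) there is no further condition. So it consists of maps $\theta_v\to Y_v$, where $Y_v$ is the hom of $K\theta$ at the frame $(uv^-,uv^+)$. This hom is a strict $\omega$-category, and the comma category is $\prod_v\Theta/Y_v$.

For $K=K_k$, the hom $Y_v$ is non-empty because $u(v)$ exists. By (T2) it is a finite product of objects of $\Theta$, so $\Theta/Y_v$ is contractible by (R3).

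For $K=K_{k+1}$, the hom $Y'_v$ maps to the previous $Y_v$ by a functor which is an isomorphism on homs and, by fullness, surjective on objects. This functor has a section. The resulting endofunctor of $Y'_v$ is joined to the identity by a strict functor $Y'_v\times TD_1\to Y'_v$. So $\Theta/Y'_v$ is contractible too, again by (R3).
\end{proof}

\begin{lemma}\label{homology}
For every presheaf $W$ on $\Theta$, the complex $N(W)$ computes the homology of $W$.
\end{lemma}

\begin{proof}
Fix $r$. Consider the statement that every $N(K_k\psi)$ has the homology of a point in degrees $\leq r$. It holds for $k>r+1$ by Lemma~\ref{complex}, since $N(K_k\psi)$ and $N(P\psi)$ agree in degrees less than $k$.

Suppose it holds for $k$. Then $N$ is a complex of projective functors $\KK_k\to\mathbf{Ab}$ which resolves the constant functor $\ZZ$ through degree $r$. So for every presheaf $W$ on $\KK_k$ and every $i\leq r$,
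\[H_i(N(W))=\mathrm{Tor}^{\KK_k}_i(\ZZ W,\ZZ)=H_i(W).\]
If $k>1$, apply this to the pullback of the representable presheaf $\KK_{k-1}(-,\psi)$, which is contractible by Lemma~\ref{aspherical}. This proves the statement for $k-1$. So it holds for $k=1$, where the displayed formula is the result in degrees $\leq r$. Finally, $r$ was arbitrary.
\end{proof}

\end{document}
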